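\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{shuffle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\kk}{{\bf k}}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\wt}{wt}

\title[A Leibniz rule for Mordell-Tornheim values]
{A Leibniz rule for symmetric Mordell-Tornheim multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bachmann, Takeyama and Tasaka that one
and the same formula expresses finite and symmetric Mordell-Tornheim values by
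finite and symmetric multiple zeta values. The main step is a Leibniz rule in
the shuffle algebra.
\end{abstract}

\maketitle

\section{Introduction and Main results}

In \cite{BTT} Bachmann, Takeyama and Tasaka studied a finite and a symmetric
version of Mordell-Tornheim sums. Their main theorem writes both versions in
terms of the same linear combination of words, as the Kaneko-Zagier conjecture
leads one to expect. This note gives a simpler proof of that theorem, including
the limit formula by which the symmetric version is defined. No result of
\cite{BTT} is used.

\subsection{Notations}
Let $\N=\{1,2,\ldots\}$. An \emph{index} is a tuple
$\kk=(k_1,\ldots,k_r)\in\N^r$, and $\wt(\kk)=k_1+\cdots+k_r$. Put
\[
\h=\Q\langle x_0,x_1\rangle\ \supset\ \h^1=\Q+\h x_1\ \supset\ \h^0=\Q+x_0\h x_1,
\qquad y_k=x_0^{k-1}x_1 .
\]
We identify $\kk$ with the word $y_{k_1}\cdots y_{k_r}$, so that every function
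of indices extends $\Q$-linearly to $\h^1$. Concatenation binds more tightly
than the shuffle product $\shuffle$. The definitions of $\shuffle$, of the rings
$\cA$ and $\cZ$, and of the values $\zeta_\cA$, $\zeta_\cS$, $\zeta^{MT}$ are
collected in Section 2.

\subsection{A review: multiple omega values}
For a non-empty index $\kk$ and $n\in\N$ let
\[
\omega_n(\kk;q)=\sum_{\substack{m_1+\cdots+m_r=n\\ m_1,\ldots,m_r>0}}\
\prod_{a=1}^r\frac{q^{(k_a-1)m_a}}{[m_a]^{k_a}},
\qquad [m]=1+q+\cdots+q^{m-1},
\]
and $\omega_n(\kk)=\omega_n(\kk;1)$. We write $\kk^{(a)}$ for $\kk$ with its
$a$-th entry deleted.

\begin{thm}[{\cite[Theorem 1.3]{BTT}}]\label{thm:limit}
Let $\kk\in\N^r$ with $r\ge2$. Then $\omega_n(\kk;e^{2\pi i/n})$ converges as
$n\to\infty$, and its limit is
\[
\Omega(\kk)=\sum_{a=1}^r(-1)^{k_a}\zeta^{MT}(\kk^{(a)};k_a).
\]
\end{thm}

This number lies in $\cZ$ by \eqref{eq:MT} below. For $r\ge2$, the \emph{finite}
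and \emph{symmetric multiple omega values} are
\[
\omega_\cA(\kk)=(\omega_p(\kk)\bmod p)_p\in\cA,\qquad
\omega_\cS(\kk)=\Omega(\kk)\bmod\zeta(2)\cZ .
\]
The main theorem reads as follows.

\begin{thm}[{\cite[Theorem 1.6]{BTT}}]\label{thm:main}
Let $\kk\in\N^r$ with $r\ge2$. Then
\begin{align}
\omega_\cA(\kk)&=(-1)^{k_r}
\zeta_\cA\big(x_0^{k_r}(y_{k_1}\shuffle\cdots\shuffle y_{k_{r-1}})\big),
\label{eq:A}\\
\omega_\cS(\kk)&=(-1)^{k_r}
\zeta_\cS\big(x_0^{k_r}(y_{k_1}\shuffle\cdots\shuffle y_{k_{r-1}})\big).
\label{eq:S}
\end{align}
\end{thm}

\subsection{The proof revisited}
Formula \eqref{eq:A} is equivalent to a theorem of Kamano
\cite[Theorem 1.2]{Kamano}, and it follows quickly from a standard argument with
polylogarithms. The difficulty lies in \eqref{eq:S}, to which we know of two
earlier approaches. In \cite{BTT} it is deduced from an identity of words
(Theorem \ref{thm:words} below). That identity is proved by expanding generating
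series into sums over permutations and cancelling terms in pairs
\cite[Lemma 4.7, Propositions 4.8--4.10]{BTT}. Ono, Seki and Yamamoto
\cite[Proposition 4.8, Remark 4.9]{OSY} first show that symmetric multiple zeta
values are limits of certain truncated sums, and then transform these sums by an
algorithm on $2$-colored rooted trees. Their results are more general, and Ono
\cite{Ono} used them to reprove and extend the identity of words.

We keep the reduction to the identity of words from \cite{BTT}, and so we also
obtain \eqref{eq:S} before reduction modulo $\zeta(2)$. What is new is the proof
of the identity. It turns out to be a Leibniz rule (Lemma \ref{lem:Leibniz})
applied to the product $y_{k_1}\shuffle\cdots\shuffle y_{k_{r-1}}$, and the rule
follows from the recursive definition of $\shuffle$ by one short induction. This
step needs no generating series, permutations, truncated sums or trees. For
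Theorem \ref{thm:limit}, we replace the error estimates of \cite{BTT} by one
application of dominated convergence.

\subsection{Contents}
Section 2 contains definitions and a standard formula for Mordell-Tornheim sums.
Theorems \ref{thm:limit} and \ref{thm:main} are proved in Sections 3 and 4.
Section 5, which is not needed for the proofs, explains where the Leibniz rule
comes from and applies it to Ono's $t$-adic refinement.

\section{Preliminaries}

\subsection{Finite and symmetric multiple zeta values}
The shuffle product is the commutative and associative bilinear product on $\h$
with unit $1$ such that
\begin{equation}\label{eq:shuffle}
\alpha v\shuffle\beta w=\alpha(v\shuffle\beta w)+\beta(\alpha v\shuffle w)
\qquad(\alpha,\beta\in\{x_0,x_1\},\ v,w\in\h).
\end{equation}
Both $\h^1$ and $\h^0$ are closed under it. With
$\cA=\prod_p\F_p\big/\bigoplus_p\F_p$, where $p$ runs over the primes, put
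\[
H_n(\kk)=\sum_{n>m_1>\cdots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}},
\qquad \zeta_\cA(\kk)=(H_p(\kk)\bmod p)_p\in\cA .
\]
For $w\in\h^0$ the limit $\zeta(w)=\lim_{n\to\infty}H_n(w)$ exists, and
$\cZ=\zeta(\h^0)\subset\R$ is the algebra of multiple zeta values. The shuffle
regularization \cite{IKZ} is the unique $\Q$-algebra homomorphism
$\zeta^\shuffle:(\h^1,\shuffle)\to\cZ$ which extends $\zeta$ and sends $x_1$ to
$0$. In terms of the linear map $\phi:\h^1\to\h^1$ given by
\begin{equation}\label{eq:phi}
\phi(y_{k_1}\cdots y_{k_r})=\sum_{a=0}^r(-1)^{k_1+\cdots+k_a}\,
y_{k_a}\cdots y_{k_1}\shuffle y_{k_{a+1}}\cdots y_{k_r},
\end{equation}
the symmetric multiple zeta values of Kaneko and Zagier (see \cite{Kaneko}) are
\[
\zeta_\cS^\shuffle(w)=\zeta^\shuffle(\phi(w)),\qquad
\zeta_\cS(w)=\zeta_\cS^\shuffle(w)\bmod\zeta(2)\cZ .
\]

\subsection{Mordell-Tornheim multiple zeta value}
For a non-empty index $\kk$ and $l\in\N$ put
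\[
\zeta^{MT}(\kk;l)=\sum_{m_1,\ldots,m_r>0}
\frac1{m_1^{k_1}\cdots m_r^{k_r}(m_1+\cdots+m_r)^l}
=\sum_{m>0}\frac{\omega_m(\kk)}{m^l}.
\]
We compute the partial sums of the last series by a well-known method (cf.\
\cite[Theorem 8.1]{Kaneko}). Define $L:\h^1\to\Q[[z]]$ by $L(1)=1$ and
\[
L(\kk)=\sum_{m_1>\cdots>m_r>0}\frac{z^{m_1}}{m_1^{k_1}\cdots m_r^{k_r}} .
\]
Then $L(v\shuffle w)=L(v)L(w)$. Indeed, for non-empty words both sides vanish at
$z=0$, and their derivatives agree by induction on the total length, using
\eqref{eq:shuffle}, $L(x_0u)'=L(u)/z$ and $L(x_1u)'=L(u)/(1-z)$. Hence the
coefficient of $z^m$ in $L(y_{k_1}\shuffle\cdots\shuffle y_{k_r})$ is
$\omega_m(\kk)$. Prefixing $x_0^l$ divides this coefficient by $m^l$, and summing
over $m<n$ gives
\begin{equation}\label{eq:partial}
H_n\big(x_0^l(y_{k_1}\shuffle\cdots\shuffle y_{k_r})\big)
=\sum_{m=1}^{n-1}\frac{\omega_m(\kk)}{m^l}.
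\end{equation}
The argument of $H_n$ lies in $\h^0$. Letting $n\to\infty$, we see that
$\zeta^{MT}(\kk;l)$ converges, and we recover Yamamoto's formula \cite{Yamamoto}
\begin{equation}\label{eq:MT}
\zeta^{MT}(\kk;l)=\zeta\big(x_0^l(y_{k_1}\shuffle\cdots\shuffle y_{k_r})\big).
\end{equation}

\section{Proof of Theorem \ref{thm:limit}}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $q=e^{2\pi i/n}$. Sort the terms of $\omega_n(\kk;q)$ into $r$ classes
according to the least $a$ with $m_a=\max_b m_b$. It suffices to show that the
sum over the $a$-th class tends to $(-1)^{k_a}\zeta^{MT}(\kk^{(a)};k_a)$. We
regard it as a sum over all $(m_b)_{b\ne a}\in\N^{r-1}$, by setting
$M=\sum_{b\ne a}m_b$ and $m_a=n-M$, and taking the summand to be $0$ outside the
class.

Since $2\theta/\pi\le\sin\theta\le\theta$ on $[0,\pi/2]$, we have
\[
\big|[m]\big|=\frac{\sin(\pi m/n)}{\sin(\pi/n)}\ge\frac12\min(m,n-m)
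\qquad(0<m<n).
\]
In the $a$-th class, $m_b\le n-m_b$ for $b\neq a$, and $\min(m_a,n-m_a)\ge M/r$.
So the absolute value of the summand is at most
\[
(2r)^{\wt(\kk)}\,M^{-k_a}\prod_{b\ne a}m_b^{-k_b},
\]
which is independent of $n$ and summable by \eqref{eq:MT}.

Now fix $(m_b)_{b\ne a}$. It belongs to the $a$-th class as soon as $n>2M$. As
$n\to\infty$, we have $q^{m_b}\to1$ and $[m_b]\to m_b$ for $b\ne a$, while
$q^{m_a}=q^{-M}\to1$ and $[m_a]=-q^{-M}[M]\to-M$. Thus the summand tends to
$(-M)^{-k_a}\prod_{b\ne a}m_b^{-k_b}$, and the claim follows by dominated
convergence.
\end{proof}

\begin{rem}
In \cite{BTT} the region where all $m_a\le n/2$ is treated separately. The
estimate given for it in the arXiv version replaces $1/m_a$ by $2/n$, which is
not an upper bound there. Sorting by the largest entry removes the need for this
step.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

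Fix $\kk\in\N^r$ with $r\ge2$. For $1\le a\le r$ let $W_a$ be the shuffle
product of the $r-1$ words $y_{k_b}$ with $b\ne a$. The element of $\h^1$
occurring in Theorem \ref{thm:main} is then $x_0^{k_r}W_r$.

\subsection{Proof of \eqref{eq:A}}
For a prime $p$, group the terms of $\omega_p(\kk)$ according to $m=p-m_r$. By
\eqref{eq:partial},
\[
\omega_p(\kk)=\sum_{m=1}^{p-1}\frac{\omega_m(\kk^{(r)})}{(p-m)^{k_r}}
\equiv(-1)^{k_r}H_p(x_0^{k_r}W_r)\pmod p ,
\]
which is \eqref{eq:A}. \qed

\subsection{Proof of \eqref{eq:S}}
We shall prove the following identity in $\h^1$.

\begin{thm}[{\cite[Theorem 4.6]{BTT}}]\label{thm:words}
We have
\[
(-1)^{k_r}\phi(x_0^{k_r}W_r)=\sum_{a=1}^r(-1)^{k_a}x_0^{k_a}W_a .
\]
\end{thm}

\begin{proof}[Proof of \eqref{eq:S}]
Apply $\zeta^\shuffle$ to Theorem \ref{thm:words}. By \eqref{eq:MT} and Theorem
\ref{thm:limit},
\[
(-1)^{k_r}\zeta_\cS^\shuffle(x_0^{k_r}W_r)
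=\sum_{a=1}^r(-1)^{k_a}\zeta^{MT}(\kk^{(a)};k_a)=\Omega(\kk).
\]
Reduction modulo $\zeta(2)\cZ$ gives \eqref{eq:S}.
\end{proof}

It remains to prove Theorem \ref{thm:words}. Put $\delta_{x_0}=0$ and
$\delta_{x_1}=1$. Define a bilinear map $\pr{\cdot}{\cdot}:\h\times\h\to\h$, by
recursion on the length of the second argument, through
\begin{equation}\label{eq:pairing}
\pr{u}{1}=0,\qquad
\pr{u}{xw}=-\pr{xu}{w}-\delta_x\,(u\shuffle w)\qquad(x\in\{x_0,x_1\}).
\end{equation}
For $k\in\N$ this gives at once
\begin{gather}
\pr{u}{x_0^kw}=(-1)^k\pr{x_0^ku}{w},\qquad
\pr{u}{y_k}=(-1)^kx_0^{k-1}u,\label{eq:basic}\\
\pr{x_1u}{y_kw}=(-1)^k\big(y_ku\shuffle w+\pr{x_1y_ku}{w}\big).\label{eq:step}
\end{gather}
Iterating \eqref{eq:step} from $u=1$ produces the terms with $a\ge1$ in
\eqref{eq:phi}, one at each step. Therefore
\begin{equation}\label{eq:phi-pairing}
\phi(w)=w+\pr{x_1}{w}\qquad(w\in\h^1).
\end{equation}

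\begin{lem}[Leibniz rule]\label{lem:Leibniz}
For $x\in\{x_0,x_1\}$ and $u,v,w\in\h$ we have
\[
\pr{xu}{v\shuffle w}=\pr{x(u\shuffle w)}{v}+\pr{x(u\shuffle v)}{w}.
\]
\end{lem}

\begin{proof}
We may take $v$ and $w$ to be words, and we use induction on their total length,
for all $x$ and $u$ at once. If $v=1$ or $w=1$, the claim follows from
$\pr{\cdot}{1}=0$. Otherwise write $v=\alpha v'$ and $w=\beta w'$ with letters
$\alpha,\beta$, and put $U=xu$. By \eqref{eq:pairing}, the induction hypothesis,
and \eqref{eq:pairing} again,
\begin{align*}
\pr{U}{\alpha(v'\shuffle w)}
&=-\pr{\alpha U}{v'\shuffle w}-\delta_\alpha\,(U\shuffle w\shuffle v')\\
&=-\pr{\alpha(U\shuffle w)}{v'}-\delta_\alpha\,(U\shuffle w\shuffle v')
  -\pr{\alpha(U\shuffle v')}{w}\\
&=\pr{U\shuffle w}{v}-\pr{\alpha(U\shuffle v')}{w}.
\end{align*}
Add the same equation with the roles of $v$ and $w$ exchanged. By
\eqref{eq:shuffle} we get
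\[
\pr{U}{v\shuffle w}=\pr{U\shuffle w-\beta(U\shuffle w')}{v}
+\pr{U\shuffle v-\alpha(U\shuffle v')}{w}.
\]
The first arguments on the right equal $x(u\shuffle w)$ and $x(u\shuffle v)$,
again by \eqref{eq:shuffle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
We have
\[
(-1)^{k_r}\pr{x_1}{x_0^{k_r}W_r}
=\pr{x_0y_{k_r}}{W_r}
=\sum_{a=1}^{r-1}\pr{x_0W_a}{y_{k_a}}
=\sum_{a=1}^{r-1}(-1)^{k_a}x_0^{k_a}W_a .
\]
The outer equalities are \eqref{eq:basic}. The middle one is Lemma
\ref{lem:Leibniz}, applied $r-2$ times to split off the factors of
$W_r=y_{k_1}\shuffle\cdots\shuffle y_{k_{r-1}}$ one by one. Now add
$(-1)^{k_r}x_0^{k_r}W_r$ to both sides and use \eqref{eq:phi-pairing}.
\end{proof}

\section{Further remarks}

\subsection{Origin of the Leibniz rule}
The following is motivation only. Hirose \cite{Hirose} describes
$\zeta_\cS^\shuffle$ as the first-order term of an iterated integral along a loop
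from $0$ around $1$, and he attributes an essentially equivalent construction to
Jarossay. Monodromy preserves products, so its first-order term is a derivation.
This suggested Lemma \ref{lem:Leibniz}, with \eqref{eq:pairing} playing the role
of integration by parts. The pairing itself is a variant of the classical
convolution with the antipode that defines the Dynkin operator (see
\cite[Chapter 1]{Reutenauer}).

\subsection{The $t$-adic refinement}
Let $E_\pm=(1\mp tx_0)^{-1}\in\h[[t]]$, and let $\sigma:\h\to\h[[t]]$ be the
concatenation homomorphism sending each letter $x$ to $E_+x$. In our order of
letters, the map $\widehat\phi$ of \cite{Ono} is given by \eqref{eq:phi} with
$y_{k_a}\cdots y_{k_1}$ replaced by $\sigma(y_{k_a}\cdots y_{k_1})$.

Shuffling with $E_+$ inserts $E_+$ into every gap of a word, so
$E_+\shuffle vu=\sigma(v)(E_+\shuffle u)$. Also $E_+\shuffle E_-=1$, because
$E_\pm$ is the shuffle exponential of $\pm tx_0$. Iterating \eqref{eq:step} from
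$u=E_-$ therefore gives
\[
\widehat\phi(w)=w+E_+\shuffle\pr{x_1E_-}{w}.
\]
The proof of Theorem \ref{thm:words}, with $x_1E_-$ in place of $x_1$, now yields
\[
\widehat\phi(x_0^{k_r}W_r)=x_0^{k_r}W_r+\sum_{a=1}^{r-1}(-1)^{k_a+k_r}
\sigma(x_0^{k_a})\big(\sigma(y_{k_r})\shuffle W_{a,r}\big),
\]
where $W_{a,r}$ is the shuffle product of the $y_{k_b}$ with $b\ne a,r$. This is
the Mordell-Tornheim case of \cite[Theorem 1.2]{Ono}.

\end{document}
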